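\documentclass[a4paper, 11pt]{article}
\title{Rational self-maps of K3 surfaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\dto}{\dashrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle
\begin{abstract}
Chen proved that a very general projective K3 surface has no dominant rational
self-map of degree greater than one. We extend this to every K3 surface of
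Picard number one, for maps of arbitrary degree with mild singularities: it is
enough that the branch curve be nodal, or that the graph be seminormal or
immersed. The main tool is a deformation theorem for singular coisotropic
subspaces of holomorphic symplectic manifolds.
\end{abstract}

\section{Introduction}

Rational self-maps are one of the few known tools for producing dense sets of
rational points on K3 surfaces. An elliptic K3 surface has many of them, given
by multiplication along the fibers. On a complex K3 surface of Picard number
one no example of degree greater than one is known. Amerik and
Campana~\cite{AC} and Dedieu~\cite{Ded} studied the following question:

\begin{quote}
``Can a projective K3 surface of Picard number one have a dominant rational
self-map of degree greater than one?''
\end{quote}

Dedieu found numerical restrictions on such a map, and related the question to
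the irreducibility of Severi varieties. Chen~\cite{Ch} proved by degeneration
that the answer is negative for a very general polarized K3 surface. His
theorem leaves out an unspecified countable union of subvarieties of the moduli
space. Thus it does not apply to any given surface over a number field.

In this paper we treat all surfaces of Picard number one, under a condition on
the singularities of the map. There are two steps.
\begin{itemize}
\item Show that a singular coisotropic subspace of a symplectic manifold
follows the deformations allowed by Hodge theory, under one assumption on its
first cohomology.
\item Deform a rational map together with the surfaces, so that a self-map of
one surface of Picard number one gives a self-map of a very general surface.
\end{itemize}

Next we state the condition. Let $\phi \colon X\dto Y$ be a dominant rational
map of complex projective K3 surfaces. Let $\Gamma_{\phi}\subset X\times Y$ be
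the closure of its graph, and let $B_{\phi}\subset Y$ be the reduced branch
curve of the normalization of $Y$ in $\CC(X)$. We call $\phi$ \textit{mild} if
at least one of the following holds.
\begin{itemize}
\item[(N)] The singularities of $B_{\phi}$ are ordinary nodes.
\item[(S)] There are a seminormal projective variety $Z$ and a finite,
unramified, birational morphism $Z\to \Gamma_{\phi}$.
\end{itemize}
For example (S) holds if $\Gamma_{\phi}$ is normal, or if it is the image of a
smooth surface under a birational immersion. Our main theorem is the following.

\begin{thm}\label{main}
Let $X$ be a complex projective K3 surface of Picard number one, and let
$\phi \colon X\dto X$ be a dominant rational map. Assume that $\phi$ is mild,
or more generally that it is a composition
$$X=X_0\dto X_1\dto \cdots \dto X_k=X$$
of mild maps between K3 surfaces. Then $\phi$ is an automorphism.
\end{thm}

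There is no restriction on the genus of $X$, on its field of definition, or on
the degree of $\phi$. The theorem does not answer the question completely,
since we cannot treat maps with arbitrary singularities. Section~\ref{ex} gives
an explicit singularity to which our arguments do not apply.

The first step is Theorem~\ref{coiso}. For smooth Lagrangian subvarieties of
irreducible symplectic manifolds it is due to Voisin~\cite{Vo}, and for simple
normal crossing Lagrangians to Lehn~\cite{Le}. Smooth coisotropic subvarieties
were studied by Lehn and Pacienza~\cite{LP}. Our proof uses the description of
the period of a symplectic deformation by a central extension, an idea found in
Bezrukavnikov and Kaledin~\cite{BK}; see also~\cite{KV}. The case (N) does not
need this theorem. It rests on the classical deformation theory of immersed
rational curves on K3 surfaces.

\section{Rational maps of K3 surfaces}

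In this section we collect the facts used later. For a projective K3 surface
$X$, let $T(X)\subset H^2(X,\QQ)$ be the orthogonal complement of the
N\'eron-Severi group. It is the smallest rational Hodge substructure whose
complexification contains $H^{2,0}(X)$. Hence a morphism of Hodge structures
with source $T(X)$ is zero as soon as it kills $H^{2,0}(X)$. We refer
to~\cite{Hu} for the general theory.

Let $\phi \colon X\dto Y$ be dominant of degree $N$. Take a sequence of point
blow-ups $p\colon \widetilde{X}\to X$ such that $q=\phi \circ p$ is a morphism.
Fix a non-zero holomorphic 2-form $\omega_Y$ on $Y$. Then
$q^{\ast}\omega_Y=p^{\ast}\omega_X$ for a non-zero holomorphic 2-form
$\omega_X$ on $X$.

\begin{lem}\label{basic}
(1) Every component of $B_{\phi}$ is a rational curve. \\
(2) There is an isomorphism of Hodge structures
$\phi^{\ast}\colon T(Y)\to T(X)$ with
$$q^{\ast}x=p^{\ast}\phi^{\ast}x, \qquad
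(\phi^{\ast}x,\phi^{\ast}y)=N(x,y).$$
It is compatible with composition of maps. \\
(3) If $X=Y$ has Picard number one, then $\phi^{\ast}$ is multiplication by an
integer.
\end{lem}
\textit{Proof}. (1) Since $\omega_X$ has no zeros, $q$ is \'etale outside the
exceptional curves of $p$. So each component of $B_{\phi}$ is the image of such
a curve.

(2) We have
$H^2(\widetilde{X},\QQ)=p^{\ast}T(X)\oplus \mathrm{NS}(\widetilde{X})_{\QQ}$.
The second component of $q^{\ast}|_{T(Y)}$ kills $\omega_Y$, so it is zero.
This defines $\phi^{\ast}$. The formula for the pairing holds because $q$ has
degree $N$, and it shows that $\phi^{\ast}$ is injective. The image contains
$\omega_X$ after complexification, so $\phi^{\ast}$ is surjective.
Compatibility with composition can be checked on the 2-form.

(3) Let $\lambda$ be the eigenvalue of $\phi^{\ast}$ on $H^{2,0}(X)$. The
action on $H^{2,0}(X)$ identifies $\QQ[\phi^{\ast}]$ with the field
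$\QQ(\lambda)$. The degree of this field divides $\dim T(X)=21$, so it is odd.
By (2) we have $\lambda \bar{\lambda}=N$. Hence complex conjugation preserves
$\QQ(\lambda)$, and it acts trivially because the degree is odd. Thus
$\lambda^2=N$. The degree is then at most two, so it is one, and
$\lambda \in \mathbb{Z}$. $\quad$ q.e.d

\vspace{3mm}

Seminormality enters only through the following known fact.

\begin{lem}\label{semi}
If $Z$ is a seminormal projective variety, then $H^1(Z,\CC)\to H^1(Z,\oO_Z)$ is
surjective.
\end{lem}
\textit{Proof}. Let $\underline{\Omega}^0_Z$ be the degree zero part of the Du
Bois complex. The composition
$$H^1(Z,\CC)\longrightarrow H^1(Z,\oO_Z)\longrightarrow
\mathbb{H}^1(Z,\underline{\Omega}^0_Z)$$
is surjective by~\cite{DB}. The complex $\underline{\Omega}^0_Z$ has no
cohomology in negative degrees, and $\mathcal{H}^0(\underline{\Omega}^0_Z)$ is
the structure sheaf of the seminormalization~\cite{Sa}. Therefore the second
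arrow is injective, and the lemma follows. $\quad$ q.e.d

\vspace{3mm}

Finally we recall the theorem to which Theorem~\ref{main} will be reduced.

\begin{thm}[Chen~\cite{Ch}]\label{chen}
Let $g\ge 2$. In the moduli space of primitively polarized complex K3 surfaces
of genus $g$, there is a countable union of proper closed subvarieties outside
which no surface has a dominant rational self-map of degree greater than one.
\end{thm}

\section{Charts and periods of symplectic deformations}

Let $(M,\omega)$ be a complex manifold with a holomorphic symplectic form. For
a local function $h$, define the vector field $v_h$ by
$\iota_{v_h}\omega=dh$, and put $\{h,k\}=v_h(k)$. Then
$[v_h,v_k]=v_{\{h,k\}}$.

Let $A$ be a local Artinian $\CC$-algebra with maximal ideal $\mm$ and residue
field $\CC$. A \textit{symplectic deformation} over $A$ is a flat deformation
$M_A$ of $M$ together with a closed relative 2-form $\omega_A$ which reduces to
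$\omega$. The relative de Rham complex resolves the constant sheaf $A$, so we
have a class $[\omega_A]\in H^2(M,A)$. A \textit{chart} is a local isomorphism
of sheaves of $A$-algebras
$$\tau \colon \oO_M\otimes A\longrightarrow \oO_{M_A}$$
which is the identity modulo $\mm$ and takes $\omega$ to $\omega_A$.

\begin{lem}\label{chart}
(1) Charts exist locally. \\
(2) Locally, two charts differ by $\exp(v_h)$ for some
$h\in \oO_M\otimes \mm$. \\
(3) If $(M_A,\omega_A)$ is induced from a symplectic deformation over $A'$ by a
surjection $A'\to A$, then every chart lifts locally to a chart over $A'$.
\end{lem}
\textit{Proof}. (1) Since $M$ is smooth, $M_A$ is locally trivial. By induction
on the length of $A$ we may assume that $\omega_A=\omega+\eta$, where $\eta$ is
closed and has coefficients in an ideal $J$ with $\mm J=0$. Locally we can
write $\eta=d\iota_w\omega$ for a vector field $w$ with coefficients in $J$.
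Then $1+w$ takes $\omega$ to $\omega_A$.

(2) The two charts differ by $\exp(w)$, where $w$ is a vector field with
coefficients in $\mm$ which preserves $\omega$. The form $\iota_w\omega$ is
closed, hence locally exact.

(3) Take any chart over $A'$. By (2) its reduction differs from the given chart
by some $\exp(v_h)$, and it remains to lift $h$. $\quad$ q.e.d

\vspace{3mm}

The sheaf $\oO_M\otimes \mm$ is a nilpotent Lie algebra under $\{\,,\,\}$. We
write $h\ast k$ for the Campbell-Hausdorff product, so that
$\exp(v_h)\exp(v_k)=\exp(v_{h\ast k})$.

Now let $Z$ be a compact complex space with a morphism $f\colon Z\to M$, and
put $\oO=f^{-1}\oO_M$. We pull back functions, forms and charts to $Z$ by
$f^{-1}$. Thus they are germs on $M$, and they are not restricted to $Z$. We
compute cohomology on $Z$ by \v{C}ech cochains, and refine open covers whenever
necessary.

\begin{lem}\label{period}
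Let $\tau_i$ be charts on the members $U_i$ of an open cover of $Z$, with
$\tau_i^{-1}\tau_j=\exp(v_{h_{ij}})$ for sections $h_{ij}$ of
$\oO\otimes \mm$. Then
$$c_{ijk}=h_{ij}\ast h_{jk}\ast (-h_{ik})$$
is locally constant with values in $\mm$. It is a cocycle, and its class in
$H^2(Z,A)$ is $f^{\ast}([\omega_A]-[\omega])$ up to sign.
\end{lem}
\textit{Proof}. We have $\exp(v_{c_{ijk}})=1$, so $c_{ijk}$ is locally
constant. After refining the cover, choose 1-forms $\lambda_i$ and functions
$u_{ij}$ with
$$d\lambda_i=\omega, \qquad du_{ij}=\lambda_i-\lambda_j.$$
Up to a universal sign, the cocycle $\delta u$ represents $f^{\ast}[\omega]$.

On $U_i$ consider the polynomial algebra $P_i=(\oO\otimes A)[z_i]$ and the
1-form $\alpha_i=dz_i+\lambda_i$. For $h\in \oO\otimes \mm$, let $D_h$ be the
unique derivation of $P_i$ which extends $v_h$ and satisfies
$\alpha_i(D_h)=-h$. Explicitly, $D_h(z_i)=-h-\lambda_i(v_h)$. By Cartan's
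formula,
$$L_{D_h}\alpha_i=-dh+\iota_{v_h}\omega=0.$$
It follows that $\alpha_i([D_h,D_k])=-v_h(k)$, that is,
$[D_h,D_k]=D_{\{h,k\}}$. For a constant $c\in \mm$, the automorphism
$\exp(D_c)$ is the translation $z_i\mapsto z_i-c$.

Let $\psi_{ij}\colon P_j\to P_i$ be the isomorphism of $\oO\otimes A$-algebras
given by $z_j\mapsto z_i+u_{ij}$. It takes $\alpha_j$ to $\alpha_i$, so it
commutes with every $D_h$. Put
$$\Psi_{ij}=\exp(D_{h_{ij}})\circ \psi_{ij}.$$
This map restricts to $\tau_i^{-1}\tau_j$ on $\oO\otimes A$, takes $\alpha_j$
to $\alpha_i$, and sends $z_j$ to $z_i+w_{ij}$ for some
$w_{ij}\in \oO\otimes A$. Setting $u'_{ij}=\tau_i(w_{ij})$, we obtain
$$du'_{ij}=\tau_i(\lambda_i)-\tau_j(\lambda_j).$$
The forms $\tau_i(\lambda_i)$ are primitives of $\omega_A$. Hence $\delta u'$
represents $f^{\ast}[\omega_A]$, with the same sign as before.

We compute $\Psi_{ij}\Psi_{jk}(z_k)-\Psi_{ik}(z_k)$ in two ways. By the
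definition of $w_{ij}$, it is the constant $(\delta u')_{ijk}$. On the other
hand,
$$\Psi_{ij}\Psi_{jk}=\exp(D_{c_{ijk}})\exp(D_{h_{ik}})\psi_{ij}\psi_{jk},
\qquad \psi_{ij}\psi_{jk}(z_k)=\psi_{ik}(z_k)+(\delta u)_{ijk},$$
so it is $(\delta u)_{ijk}-c_{ijk}$. Therefore $c=\delta u-\delta u'$.
$\quad$ q.e.d

\section{Deformations of coisotropic subspaces}

We keep the notation of the previous section, and assume that $f\colon Z\to M$
is a closed embedding locally on $Z$. Then $\oO=f^{-1}\oO_M\to \oO_Z$ is
surjective. Let $I$ be its kernel.

\begin{defi}
We say that $f$ is coisotropic if $\{I,I\}\subset I$. A system of charts
$\tau_i$ on an open cover of $Z$ is adapted if
$\tau_i^{-1}\tau_j=\exp(v_{h_{ij}})$ with $h_{ij}\in I\otimes \mm$.
\end{defi}

Suppose that $f$ is coisotropic and that $\{\tau_i\}$ is adapted. Then each
$v_{h_{ij}}$ preserves $I\otimes A$, so the ideals $\tau_i(I\otimes A)$ glue to
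an ideal of $f^{-1}\oO_{M_A}$. The quotient by this ideal is the structure
sheaf of a locally trivial deformation $Z_A$ of $Z$, and $f$ extends to a
morphism $Z_A\to M_A$.

Let $\cdots \to A_2\to A_1\to A_0=\CC$ be surjections of local Artinian
algebras such that the kernel of each $A_{n+1}\to A_n$ is killed by the maximal
ideal.

\begin{thm}\label{coiso}
Let $(M_n,\omega_n)$ be compatible symplectic deformations of $(M,\omega)$ over
the algebras $A_n$. Assume that $f\colon Z\to M$ is coisotropic, and that
\begin{itemize}
\item[(a)] the map $H^1(Z,\CC)\to H^1(Z,\oO_Z)$ is surjective;
\item[(b)] $f^{\ast}[\omega_n]=f^{\ast}[\omega]$ in $H^2(Z,A_n)$ for all $n$.
\end{itemize}
Then there are compatible locally trivial deformations $Z_n$ of $Z$ over $A_n$,
and compatible morphisms $f_n\colon Z_n\to M_n$ extending $f$.
\end{thm}
\textit{Proof}. Write $A=A_n$ and $A'=A_{n+1}$, with maximal ideals $\mm$ and
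$\mm'$, and let $J$ be the kernel of $A'\to A$. It suffices to show that an
adapted system $\{\tau_i\}$ over $A$ lifts, after refinement, to an adapted
system over $A'$.

By Lemma~\ref{chart} we can lift each $\tau_i$ to a chart $\tau_i'$. Lift the
sections $h_{ij}\in I\otimes \mm$ to sections $g_{ij}\in I\otimes \mm'$. The
vector field $\log(\tau_i'^{-1}\tau_j')-v_{g_{ij}}$ preserves $\omega$ and has
coefficients in $J$. Hence, after refinement,
$$\tau_i'^{-1}\tau_j'=\exp(v_{g_{ij}+e_{ij}}), \qquad e_{ij}\in \oO\otimes J.$$
We may add locally constant $J$-valued functions to the $e_{ij}$ without
changing this equality.

Since $\mm'J=0$, the sheaf $\oO\otimes J$ is central in $\oO\otimes \mm'$. So
the cocycle of Lemma~\ref{period} is
$$c_{ijk}=g_{ij}\ast g_{jk}\ast (-g_{ik})+(\delta e)_{ijk}.$$
The first term lies in $I\otimes \mm'$, because $I$ is a Lie subalgebra.
Passing to $\oO_Z\otimes \mm'$, we obtain
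$$c=\delta (e|_Z).$$
In particular $c$ has values in $J$. By (b) and Lemma~\ref{period} its class in
$H^2(Z,A')$ is zero. As $J$ is a direct summand of the vector space $A'$, its
class in $H^2(Z,J)$ is also zero. After subtracting a locally constant cochain
from $e$, we may therefore assume that $e|_Z$ is a cocycle with values in
$\oO_Z\otimes J$.

By (a), we can subtract a locally constant cocycle from $e$ so that $e|_Z$
becomes a coboundary. Refining once more, we find $b_i\in \oO\otimes J$ with
$$e_{ij}-b_i+b_j\in I\otimes J.$$
Replace $\tau_i'$ by $\tau_i'\exp(v_{b_i})$. The new charts still lift the
$\tau_i$. Their transition maps are given by the functions
$g_{ij}+e_{ij}-b_i+b_j$, which lie in $I\otimes \mm'$. $\quad$ q.e.d

\section{Deformations of rational maps}

For a projective K3 surface $Y$, let $S_Y$ be the germ at $[\omega_Y]$ of the
smooth quadric
$$\{\, [x]\in \mathbb{P}(T(Y)\otimes \CC) : (x,x)=0 \,\}.$$
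By the local Torelli theorem, $S_Y$ is the locus in the Kuranishi space of $Y$
over which all line bundles deform. It carries a projective family
$\yY\to S_Y$. We represent germs by small balls, and shrink them freely.

Let $\phi \colon X\dto Y$ be dominant of degree $N$. By Lemma~\ref{basic},
$\phi^{\ast}$ induces an isomorphism of germs
$$\phi^{\sharp}\colon S_Y\longrightarrow S_X.$$
Put $S=S_Y$, and let $\xX\to S$ be the pull-back of the family over $S_X$.
Extend $\omega_Y$ to a relative 2-form $\omega_{\yY}$, and let
$x(s)\in T(Y)\otimes \CC$ be its class on the fiber $\yY_s$. Then $\omega_X$
extends to a relative 2-form $\omega_{\xX}$ whose class on $\xX_s$ is
$\phi^{\ast}x(s)$.

\begin{thm}\label{deform}
If $\phi$ is mild, then for all $s$ outside a proper analytic subset of $S$
there is a dominant rational map $\xX_s\dto \yY_s$ of degree $N$.
\end{thm}

\textit{Proof in the case (S)}. Let $M=X\times Y$, with the symplectic form
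$\omega=p_1^{\ast}\omega_X-p_2^{\ast}\omega_Y$. Let $f\colon Z\to M$ be the
morphism given by (S). Since $f$ is unramified, it is locally a closed
embedding. The image of each germ of $Z$ is a reduced surface which is
Lagrangian along a dense open subset. The bracket of two sections of $I$
vanishes on this subset, so $f$ is coisotropic. Condition (a) of
Theorem~\ref{coiso} holds by Lemma~\ref{semi}.

Let $R=\oO_{S,0}$ and $A_n=R/\mm_R^{n+1}$. Let $(M_n,\omega_n)$ be the
restriction to $A_n$ of
$$\left( \xX\times_S\yY, \ p_1^{\ast}\omega_{\xX}-p_2^{\ast}\omega_{\yY}\right).$$
The class $[\omega_n]$ is a truncated Taylor expansion of
$p_1^{\ast}\phi^{\ast}x(s)-p_2^{\ast}x(s)$. So condition (b) will follow if the
morphism of mixed Hodge structures
$$T(Y)\longrightarrow H^2(Z,\QQ), \qquad
x\longmapsto f^{\ast}(p_1^{\ast}\phi^{\ast}x-p_2^{\ast}x)$$
is zero. The morphism $\widetilde{X}\to \Gamma_{\phi}$ factors through the
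normalization of $\Gamma_{\phi}$, hence through $Z$. By Lemma~\ref{basic}(2),
the image of $T(Y)$ lies in the kernel of
$H^2(Z,\QQ)\to H^2(\widetilde{X},\QQ)$. This kernel is $W_1H^2(Z,\QQ)$
by~\cite[8.2.5]{Del}. Since $T(Y)$ is pure of weight two, the image is zero.

Theorem~\ref{coiso} now gives compatible finite morphisms
$f_n\colon Z_n\to M_n$, with $Z_n$ flat over $A_n$. Regard $\xX$ and $\yY$ as
projective schemes over the completion $\widehat{R}$. Applying GAGA and
Grothendieck's existence theorem to the coherent algebras $f_{n\ast}\oO_{Z_n}$,
we obtain a finite morphism
$$\zZ\longrightarrow \xX\times_{\widehat{R}}\yY,$$
where $\zZ$ is flat and projective over $\widehat{R}$ with closed fiber $Z$.
Because $Z$ is integral, the generic fiber $\zZ_{\eta}$ is geometrically
integral. The self-intersection numbers of the pull-backs of polarizations of
$\xX$ and $\yY$ are constant in this flat family. Hence $\zZ_{\eta}$ has degree
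one over $\xX_{\eta}$ and degree $N$ over $\yY_{\eta}$. It defines a dominant
rational map $\xX_{\eta}\dto \yY_{\eta}$ of degree $N$.

The two families are defined over a finitely generated subalgebra
$R_0\subset R$. The map just constructed spreads out, with degree $N$ on every
fiber, over a finitely generated $R_0$-subalgebra $R_1$ of the fraction field
of $\widehat{R}$. By Chevalley's theorem, the image of
$\Spec R_1\to \Spec R_0$ contains an open set $\{a\neq 0\}$ with
$0\neq a\in R_0$. So the required map exists for every $s$ near the origin with
$a(s)\neq 0$. $\quad$ q.e.d

\vspace{3mm}

\textit{Proof in the case (N)}. Let $C$ be a component of $B=B_{\phi}$. By
Lemma~\ref{basic}(1) and (N), its normalization is an immersion
$\nu \colon \mathbb{P}^1\to Y$, with normal bundle $\oO(-2)$. We recall the
standard argument showing that $\nu$ deforms over $S$
(cf.~\cite[Chapter 13]{Hu}). Let $D$ be the deformation space of $\nu$ in the
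fibers of the full Kuranishi family of $Y$. Since $H^0(\oO(-2))=0$, the germ
$D$ embeds in the Kuranishi space. Since $h^1(\oO(-2))=1$, its dimension is at
least $19$. It is contained in the smooth hypersurface on which $[C]$ remains
of type $(1,1)$. So it equals this hypersurface, which contains $S$.

Let $\bB\subset \yY$ be the union of the deformed components. After shrinking
$S$, it is a relative normal crossing divisor: locally on $\yY$ there are
coordinates $(u,v,s)$ in which it is given by $u=0$ or by $uv=0$. In particular
the pair $(\yY,\bB)$ is topologically trivial over $S$.

Let $\overline{X}$ be the normalization of $Y$ in $\CC(X)$. The \'etale cover
of $Y\setminus B$ induced by $\overline{X}$ extends uniquely to
$\yY\setminus \bB$. By the theorem of Grauert and Remmert~\cite{GR}, it extends
uniquely to a finite normal cover $\overline{\xX}\to \yY$ of degree $N$. By
this uniqueness, over each of the above coordinate polydiscs the cover is the
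product of its central fiber with the base. Thus $\overline{\xX}\to S$ is a
locally trivial deformation of $\overline{X}$.

A normal surface is resolved by repeatedly blowing up its singular locus and
normalizing. Applied to $\overline{\xX}$, this process gives a smooth proper
family $\wW\to S$. Its central fiber is birational to the minimal surface $X$,
so it is an iterated blow-up of $X$, and we may take it as $\widetilde{X}$.
Exceptional curves of the first kind extend to small deformations and can be
contracted in families~\cite{Ko,FN}. Hence $\wW$ blows down to a deformation
$\xX'\to S$ of $X$.

The pull-back of $\omega_{\yY}$ to $\wW_s$ has class
$q^{\ast}x(s)=p^{\ast}\phi^{\ast}x(s)$. So the period of $\xX'_s$ is
$[\phi^{\ast}x(s)]$, and $\xX'_s\cong \xX_s$ by the local Torelli theorem. The
composition $\xX_s\dto \wW_s\to \yY_s$ has degree $N$. $\quad$ q.e.d

\section{Proof of the main theorem}

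\textit{Proof of Theorem~\ref{main}}. Write
$\phi=\phi_k\circ \cdots \circ \phi_1$ with each $\phi_i$ mild, and let $N$ be
the degree of $\phi$. By Lemma~\ref{basic}(3), $\phi^{\ast}$ is a scalar.
Therefore
$$\phi_1^{\sharp}\circ \cdots \circ \phi_k^{\sharp}=\phi^{\sharp}\colon
S_X\longrightarrow S_X$$
is the identity. Apply Theorem~\ref{deform} to each $\phi_i$ and compose the
resulting maps. For every $s$ outside a proper analytic subset of $S_X$, we
obtain a dominant rational self-map of degree $N$ of the fiber over $s$.

Let $L$ be the ample generator of the Picard group of $X$. The germ $S_X$ has
dimension $19$, and it is the universal deformation space of the polarized
surface $(X,L)$. Its map to the moduli space is open. By Baire's theorem we can
choose $s$ as above whose image also avoids the countable union in
Theorem~\ref{chen}. Hence $N=1$, and a birational self-map of a K3 surface is
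an automorphism. $\quad$ q.e.d

\vspace{3mm}

For maps resolved by a single blow-up, there is a numerical criterion for
mildness. The following computation is of the same kind as the Chern class
restrictions in~\cite{Ded}.

\begin{prop}\label{count}
Let $\phi \colon X\dto Y$ be a dominant rational map of K3 surfaces of degree
$N$, with $r$ points of indeterminacy. Assume that $\phi$ becomes a morphism
$q$ after blowing up each of these points once. Let $E_1,\dots ,E_r$ be the
exceptional curves, and let $c_i$ be the number of zeros of the differential of
$q|_{E_i}$, counted with multiplicity. Then
$$3r+\sum_i c_i=24(N-1).$$
In particular $r\le 8(N-1)$. If equality holds, then $\phi$ is mild.
\end{prop}
\textit{Proof}. The determinant of
$dq\colon T_{\widetilde{X}}\to q^{\ast}T_Y$ vanishes exactly along the smooth
curve $\bigcup E_i$, to order one. So $dq$ has rank one at each point of this
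curve, and its cokernel is a sum of line bundles $Q_i$ on the curves $E_i$. The
map $q|_{E_i}$ is not constant, because $E_i$ lies over a point of
indeterminacy. Its differential maps $T_{E_i}$ to the kernel of
$q^{\ast}T_Y|_{E_i}\to Q_i$ with $c_i$ zeros. Since $\det T_Y$ is trivial, we
get $\deg Q_i=-2-c_i$. By Riemann-Roch,
$$\ch_2(q^{\ast}T_Y)-\ch_2(T_{\widetilde{X}})
=\sum_i\left( \deg Q_i-\frac{E_i^2}{2}\right)
=-\frac{3r}{2}-\sum_i c_i.$$
We have $\ch_2(q^{\ast}T_Y)=-24N$ and $\ch_2(T_{\widetilde{X}})=-24-3r/2$, and
the formula follows.

If $r=8(N-1)$, then all $c_i$ are zero. The kernel of $dp$ is $T_{E_i}$ along
$E_i$ and zero elsewhere. Hence $(p,q)\colon \widetilde{X}\to X\times Y$ is an
immersion, and (S) holds with $Z=\widetilde{X}$. $\quad$ q.e.d

\begin{cor}
Let $X$ be a projective K3 surface of Picard number one. Suppose that $X$ has a
self-map of degree $N>1$ which is resolved by blowing up its $r$ points of
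indeterminacy once. Then $r<8(N-1)$, and the map from at least one exceptional
curve to $X$ is not an immersion.
\end{cor}
\textit{Proof}. Otherwise the map is mild by Proposition~\ref{count}, which
contradicts Theorem~\ref{main}. $\quad$ q.e.d

\section{Examples}\label{ex}

\subsection*{Duplication on elliptic surfaces}
This example shows that the assumption on the Picard number is necessary. Let
$X\to \mathbb{P}^1$ be an elliptic K3 surface with a section and $24$ nodal
fibers, and let $\phi$ be multiplication by two. It has degree four, and it is
regular away from the nodes. Near a node, the Tate uniformization gives
coordinates in which the fibration is $t=uv$ and $\phi$ has the fiber
coordinate $u^2/t=u/v$. So one blow-up at each node resolves $\phi$, and we
have $r=24=8(N-1)$. The branch curve is the union of the nodal fibers. Thus
both (N) and (S) hold.

\subsection*{A map which is not mild}
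Let $g$ be a polynomial of degree $12$ with simple roots. Consider the elliptic
K3 surfaces
$$X\colon y^2=x^3+g(t), \qquad Y\colon y^2=x^3-27g(t),$$
and the isogeny of degree three
$$\phi(x,y,t)=\left( \frac{x^3+4g(t)}{x^2},\ \frac{y(x^3-8g(t))}{x^3},\ t\right).$$
It is undefined exactly at the cusps of the $12$ singular fibers. Near such a
point $(x,y)$ are coordinates on $X$, and one blow-up resolves $\phi$. In the
chart $y=sx$ the map is
$$(x,s)\longmapsto (4s^2-3x,\ 9sx-8s^3).$$
Hence $r=12$ and each $c_i$ is one, in agreement with
Proposition~\ref{count}.

The branch curve consists of the cuspidal fibers of $Y$, so (N) fails. At the
image of $x=s=0$, the graph has the analytic local ring
$\CC\{x,sx,s^2,s^3\}$. This germ is irreducible and is not seminormal, so (S)
fails as well. The surfaces here have Picard number at least two. We do not
know whether a self-map with this singularity can exist on a K3 surface of
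Picard number one.

\end{document}
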